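\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\CP}{{\mathbf{CP}}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}}{}^2}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}

\begin{document}

\title{Exotic smooth structures on $m\CP\sharp n\CPb$ for $8n\geq 5m+5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simply connected symplectic $4$-manifolds of positive signature by gluing an elliptic surface to a blown-up bielliptic surface along normal crossing curves. As a consequence, for every odd $m\geq3$ and every $n\geq 5(m+1)/8$, with three possible exceptions, $m\CP\sharp n\CPb$ has infinitely many smooth structures. The examples include $11\CP\sharp 8\CPb$ and $15\CP\sharp 10\CPb$.
\end{abstract}

\maketitle

\section{Introduction}

For a fixed odd number $m$, exotic smooth structures on $m\CP\sharp n\CPb$ become harder to find as $n$ decreases. In the case $m=3$, infinite families were obtained for $n=9$ by A.~Stipsicz and Z.~Szab\'o (\cite{ss}) and for $n=8$ by J.~Park (\cite{p2}). A.~Akhmedov, R.~\.I.~Baykur and B.~D.~Park reached $n=5$ (\cite{abp}), and Akhmedov and B.~D.~Park then reached $n=m+1$ for every odd $m$ (\cite{ap}). The case $n=m$ was settled for odd $m\geq9$ by Baykur and N.~Hamada (\cite{bh}), and recently for all odd $m\geq 3$ by Baykur (\cite{b}).

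Less is known when the signature is positive. Results valid for sufficiently large $m$ go back to J.~Park (\cite{p1}). Smaller examples have been derived from ball quotients by Akhmedov, S.~Sakall{\i} and S.-K.~Yeung (\cite{asy}, \cite{ay}), for instance an exotic $19\CP\sharp17\CPb$.

In this paper we extend Park's theorem on $3\CP\sharp8\CPb$, together with its later improvements, to an explicit region of positive signature.

\begin{theorem}\label{main}
Let $m\geq3$ be odd, let $8n\geq5m+5$, and assume that $(m,n)$ is not $(5,4)$, $(7,6)$ or $(9,8)$. Then $m\CP\sharp n\CPb$ has infinitely many pairwise nondiffeomorphic smooth structures. If $n$ is even and $n<m$, infinitely many of them are symplectic.
\end{theorem}

In terms of Chern numbers the inequality reads $c_1^2\leq\frac{35}{4}\chi_h-1$. The cases in which $n\geq m$ or $n$ is odd follow from \cite{ap} and \cite{b}, by blowing up and reversing the orientation. Our contribution is the case of even $n<m$. For example, it gives signature $3$ with $m=11$ and signature $5$ with $m=15$. Both examples lie on the line $c_1^2=9\chi_h-3$.

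The signature comes from a noncompact ball quotient, whose cusps are compactified by tori of very negative square. We compensate for these squares with one long singular fiber of an elliptic surface. A single generalized symplectic sum then produces a closed manifold containing a torus with simply connected complement, and knot surgery on this torus gives the infinite family.

\section{The Main Construction}\label{sec2}

We begin with the gluing operation. It is a variant of Gompf's symplectic sum (\cite{g}) and of the sums along intersecting surfaces due to M.~Symington and D.~McDuff (\cite{sy}, \cite{ms}); compare also the pinwheels of \cite{fs3}. Since our curves have self-intersections and one of them passes through a singular point, we include a proof.

Let $X$ be a complex projective surface, possibly disconnected, and let $D\subset X$ be a reduced curve whose singular points we call nodes. Near each node but one, $(X,D)$ is isomorphic to $(\C^2,\{zw=0\})$. Near the remaining \emph{special} node it is the quotient of this pair by $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$, where $\zeta=e^{2\pi i/\ell}$. We assume that $X$ is smooth elsewhere.

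For a component $C$ of $D$, let $C^\circ$ be its normalization with each point over a node replaced by a boundary circle. Then $X\setminus D$ is the interior of a compact manifold with corners $M$. Its faces are circle bundles $P_C\to C^\circ$, whose fiber is the meridian $\mu_C$, and it has one corner torus for each node. On each boundary torus of $P_C$ let $\lambda$ be the meridian of the other branch, divided by $\ell$ at the special node. This rational class has degree one over the base circle. Define $s(C)\in\mathbf Q$ by
\begin{equation}\label{euler}
 \sum\lambda+s(C)\,\mu_C=0\quad\text{in }H_1(P_C;\mathbf Q).
\end{equation}
If $C$ misses the special node, $s(C)$ is the degree of the normal bundle of the immersed curve $C$.

\medskip
\noindent{\bf Definition.} Write a node with ordered branches as $(C,A)$, where $C$ and $A$ are the components containing the two branches. A \emph{pattern} on $D$ consists of the following data.
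\begin{itemize}
\item A sign for each component of $D$.
\item A division of all but four nodes into \emph{pairs} $\{(C,A),(C',A')\}$, such that $C,C'$ have the same sign and $A,A'$ have opposite signs.
\item A cyclic list $(A_1,B_1),\dots,(A_4,B_4)$ of the other four nodes, beginning with the special node, such that $B_i$ and $A_{i+1}$ have opposite signs for all $i\in\Z/4$.
\end{itemize}
For each pair, glue $C^\circ$ to $C'^\circ$ along the circles belonging to the two first branches. The positive and the negative components then form oriented surfaces $\Sigma^+$ and $\Sigma^-$. Their boundary circles are matched, $A$ with $A'$ and $B_i$ with $A_{i+1}$.

\begin{theorem}\label{glue}
Suppose that $K_X+D$ is ample and that $D$ has a pattern such that
\begin{enumerate}
\item[(a)] $\Sigma^+$ and $\Sigma^-$ are connected and have the same Euler characteristic,
\item[(b)] $\sum_C s(C)=-(\ell-3+2/\ell)$.
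\end{enumerate}
Let $\varphi:\Sigma^+\to\Sigma^-$ be an orientation-preserving diffeomorphism respecting the matching. Then the faces of $M$ fit together into circle bundles $P^\pm\to\Sigma^\pm$, and there is a bundle map $\Psi:P^+\to P^-$ over $\varphi$ which glues $M$ into a closed symplectic $4$-manifold $Z$ with
\[ e(Z)=e(X\setminus D),\qquad c_1^2(Z)=(K_X+D)^2. \]
The corner tori of the four listed nodes become a Lagrangian torus $L\subset Z$.
\end{theorem}

\begin{proof}
Take a multiple of a Fubini--Study form in the class $K_X+D$. Near a node it has a potential which vanishes at the node and is positive elsewhere. Replace this potential by its regularized maximum with $\varepsilon(1+|z|^2+|w|^2)$, for small $\varepsilon>0$. We get an orbifold K\"ahler form $\omega$ in the same class which is flat near the nodes. By adjunction, $C$ has area $-e(C^\circ)$.

By the symplectic neighborhood theorem, the coordinate rotations near the nodes extend to Hamiltonian circle actions around the components of $D$. Use their moment maps as normal coordinates on $M$; that is, undo the symplectic cuts along $D$. Then $\omega$ is symplectic up to the boundary of $M$, and its restriction to $P_C$ is pulled back from $C^\circ$. Near a corner, $M$ is isomorphic to a neighborhood of $T^2\times\{0\}$ in
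\[ T^2\times(\text{a sector})\subset\Big(T^2\times\mathbf R^2,\ \sum dx_i\wedge d\theta_i\Big), \]
and the two meridians are the primitive inward normals of the sector. At an ordinary node we may use the sector spanned by any basis of $\Z^2$. At the special node we may use the sector spanned by $(1,0)$ and $(-1,\ell)$. In both cases either branch can be put on either side.

Place the two nodes of a pair on the two quadrants of the half-plane $x_2\geq0$, with $C$ and $C'$ along $x_2=0$. In this model $P_C$ and $P_{C'}$ join smoothly, together with their circle actions. This defines $P^\pm$. Place the four listed nodes on the consecutive sectors of the plane cut out by the rays
\[ r_1=(1,0),\quad r_2=(-1,\ell),\quad r_3=(0,-1),\quad r_4=(1,-1). \]
Two matched boundary tori of $P^+$ and $P^-$ now have collars lying over a common ray. Thus the models define $\Psi$ near $\partial P^+$. This map sends the fiber $\mu^+$ to $-\mu^-$ and preserves the area forms of the bases. After an isotopy, $\varphi$ agrees with it near the boundary.

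On a matched torus write $\lambda^+-\lambda^-=a\mu^+$. The inward normals give $a=0$ for a pair, and
\[ a=-1+1/\ell,\quad 1/\ell,\quad \ell-1,\quad -1\qquad\text{at }r_1,\ r_2,\ r_3,\ r_4. \]
Let $s^\pm$ be the sum of $s(C)$ over the components of each sign. When the relations \eqref{euler} are added, the classes $\lambda$ over the gluing circles cancel. Hence $\sum\lambda^\pm+s^\pm\mu^\pm=0$ in $H_1(P^\pm;\mathbf Q)$, where the sum is over $\partial P^\pm$. The relative Euler number which obstructs the extension of $\Psi$ over $\varphi$ is therefore $\pm(\sum a+s^++s^-)$. It vanishes by (b).

By (a) the surfaces $\Sigma^\pm$ have equal areas. So Moser's argument gives an isotopy of $\Psi$, fixed near the boundary, after which $\Psi$ preserves the restriction of $\omega$. Such an isotopy does not change the glued manifold. Write $P$ for $P^+$ identified with $P^-$. Along the interior of $P$ we are gluing two symplectic collars, on which the moment map of $\mu^+$ is respectively nonnegative and nonpositive. The coisotropic neighborhood theorem joins them symplectically. We apply it relative to a collar of $\partial P$, where the models already provide the gluing. Every other point of $Z$ is interior to $M$, to a half-plane model, or to the plane model. Hence $Z$ is closed and symplectic, and the torus $L=T^2\times\{0\}$ of the plane model is Lagrangian. All the glued strata are circle bundles, so $e(Z)=e(M)$.

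It remains to compute $c_1^2$. Near $P_C$, the bundle $TM$ is the sum of the pullback of $TC^\circ$ and a complex line trivialized by the generator of the circle action. This also describes $T_X(-\log D)$. So the canonical bundle of $M$ is the pullback of $\mathcal O(K_X+D)$, and near a corner $dz\wedge dw/zw$ corresponds to a constant frame of the model. Choose a connection on $\mathcal O(K_X+D)$ for which this frame is parallel near the nodes, and which is pulled back from $C$ near each component $C$. It induces a connection on $K_Z$ which is smooth except for a jump along a compact part of the interior of $P$. On both sides of $P$ it is pulled back from the $3$-dimensional space of circle orbits, and we remove the jump by interpolating on that space. The square of the curvature vanishes near $P$ both before and after this change. Its integral is thus unchanged, and $c_1^2(Z)=(K_X+D)^2$.
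\end{proof}

Next we describe the two components of $X$. They depend on integers $d,k,N,\nu$ with
\begin{equation}\label{range}
 3\leq k\leq 2d-2,\qquad N\geq\nu,\qquad \nu\in\{3,5\}.
\end{equation}

By a theorem of W.~Stothers (\cite{st}), there are polynomials $u(t)$, $v(t)$ of degrees $4d$, $6d$ such that $u^3-v^2$ has degree $2d+1$ and $uv(u^3-v^2)$ has simple roots. The elliptic surface $Y$ given by $y^2=x^3-3ux+2v$ was studied by T.~Shioda (\cite{sh}). It is simply connected, it has a section $S$ of square $-d$, and $K_Y=(d-2)F$, where $F$ is the fiber class. Its singular fibers are $2d+1$ fishtails and one fiber $G_1$ of type $I_\ell$, where
\[ \ell=10d-1. \]
Choose $k+2$ fishtails $F_1,F_2,F_3,G_2,\dots,G_k$ and put
\[ D_Y=S+F_1+F_2+F_3+G_1+\dots+G_k. \]
By \eqref{range}, at least one fishtail is not contained in $D_Y$. Contract the $\ell-1$ components of $G_1$ which miss $S$. Then $G_1$ becomes an irreducible curve with a special node.

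The class $K_Y+D_Y=S+(d+k+1)F$ has positive square, and it is positive on all curves except the contracted ones, on which it is zero. Hence it descends to an ample class. We have
\begin{equation}\label{Y}
 e(Y\setminus D_Y)=2d,\qquad (K_Y+D_Y)^2=d+2k+2.
\end{equation}
Moreover $s(S)=-d$, and $s=-2$ for each fishtail. Before the contraction, the surviving component of $G_1$ has square $-2$, and its two neighbors in the fiber have meridians $\lambda+(1-1/\ell)\mu_{G_1}$. Therefore $s(G_1)=-2/\ell$.

The second component is a bielliptic quotient of Hirzebruch's configuration of elliptic curves (\cite{h}), of the kind used by L.~Di Cerbo and M.~Stover to compactify ball quotients (\cite{ds}). Let $\rho=e^{2\pi i/3}$, $R=\Z[\rho]$ and $\beta=1/(1-\rho)$. Then $\beta R=\Z\beta\oplus\Z$ contains $R$ with index $3$, and $\rho\beta=\beta-1$. Consider two collections of lines in $\C^2$:
\[ \{z=c\}\quad(c\in\beta R),\qquad\qquad \{z=\rho^jw+c\}\quad(c\in R,\ j\in\Z/3). \]
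These lines meet only at the points $(z,w)\in(\beta R)^2$ with $z-w\in R$. One line of the first collection and three of the second pass through each such point. The group $\Gamma$ of all maps
\[ (z,w)\longmapsto(\rho^jz+i\beta+c,\ w+i\beta+jN),\qquad i,j\in\Z,\ c\in R, \]
acts freely and cocompactly on $\C^2$. It is transitive on each collection, and it has $N$ orbits of quadruple points.

Blow up the bielliptic surface $\C^2/\Gamma$ at these $N$ points and call the result $H$. The two collections give disjoint embedded tori $T_1$ and $T_3$ of squares $-N$ and $-3N$. Each of the exceptional curves $E_0,\dots,E_{N-1}$ meets $T_1$ once and $T_3$ three times. Put
\[ D_H=T_1+T_3+E_0+\dots+E_{\nu-1}. \]
Numerically, $K_H+D_H$ is the effective divisor $D_H+\sum_{i<N}E_i$, whose support meets every curve in $H$. It has degrees $\nu$ and $3\nu$ on the tori, and degree $2$ or $3$ on each $E_i$. So it is ample, and
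\begin{equation}\label{H}
 e(H\setminus D_H)=N+2\nu,\qquad (K_H+D_H)^2=3N+5\nu.
\end{equation}

We also need $\pi_1(H)=\Gamma$. Let $a(z,w)=(z+\beta,w+\beta)$ and $b(z,w)=(\rho z,w+N)$. Then $bab^{-1}a^{-1}$ is the translation by $(-1,0)$, so the commutator subgroup of $\Gamma$ is $R\times\{0\}$. Hence $\Gamma$ is solvable and $H_1(H;\Z)=\Z a\oplus\Z b$. The stabilizers of the lines $z=0$ and $z=w$ give equally oriented bases $(e_1,e_2)$ of $H_1(T_1;\Z)$ and $(e_1',e_2')$ of $H_1(T_3;\Z)$, whose images in $H_1(H;\Z)$ are
\begin{equation}\label{bases}
 e_1\mapsto3a,\quad e_2\mapsto b,\qquad e_1'\mapsto a,\quad e_2'\mapsto3b.
\end{equation}

Now let $X$ be the disjoint union of $H$ and the contraction of $Y$, and let $D=D_Y+D_H$. We assign the signs
\[ +:\ S,\,F_1,\,F_2,\,F_3,\,T_1,\,E_1,\dots,E_{\nu-1},\qquad\quad -:\ T_3,\,E_0,\,G_1,\dots,G_k. \]
For any pattern with these signs,
\[ -e(\Sigma^+)=(k+1)+3+\nu+2(\nu-1)=3\nu+2+k=-e(\Sigma^-). \]
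Condition (b) reads $d+2(k+2)+4N+\nu=\ell-3$, that is,
\begin{equation}\label{balance}
 2k=9d-8-4N-\nu.
\end{equation}
Given $m$ and $n$ with $m\equiv\nu\pmod4$, we solve this equation by
\begin{equation}\label{param}
 d=\frac{m+2-\nu}{2},\qquad N=n-\nu,\qquad k=\frac{9m-8n+2-3\nu}{4}.
\end{equation}
The inequality $k\leq2d-2$ then becomes $8n\geq5m+\nu+2$, and \eqref{Y} and \eqref{H} give
\begin{equation}\label{numbers}
 e(X\setminus D)=m+n+2,\qquad (K_X+D)^2=5m-n+4.
\end{equation}

For the rest of this section, let $m\equiv3\pmod4$, $m\geq11$, and let $n<m$ be even with $8n\geq5m+5$. Take $\nu=3$. Then $N\geq5$ and $k\geq(m+1)/4\geq3$, so \eqref{range} holds. We use the pairs in the following table. The three nodes in which $T_3$ meets a given $E_i$ may be distributed in any way among their three occurrences.
\[
\begin{array}{c|ll|l}
 & (C,A) & (C',A') & \\ \hline
\mathrm{(i)} & (F_3,F_3) & (E_1,T_3) & \\
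\mathrm{(ii)} & (T_1,E_1) & (E_1,T_3) & \\
\mathrm{(iii)} & (E_2,T_1) & (E_1,T_3) & \\
\mathrm{(iv)} & (F_j,S) & (E_2,T_3) & j=1,2\\
\mathrm{(v)} & (S,F_3) & (E_2,T_3) & \\
\mathrm{(vi)} & (G_3,G_3) & (E_0,T_1) & \\
\mathrm{(vii)} & (G_{j+1},G_{j+1}) & (G_j,S) & 3\leq j\leq k-1\\
\mathrm{(viii)} & (T_3,E_0) & (G_j,S) & j=1,2,k
\end{array}
\]
The four remaining nodes are listed as
\[ (G_1,G_1),\quad(F_1,F_1),\quad(G_2,G_2),\quad(F_2,F_2). \]
The pairs (i)--(v) join the positive components along a tree, and (vi)--(viii) do the same for the negative ones. So Theorem~\ref{glue} applies.

We choose $\varphi$ as follows. In $\Sigma^\pm$ draw a tree with a vertex inside each $C^\circ$, an edge across each gluing circle, and an edge from the vertex of $C^\circ$ to each circle of $\partial\Sigma^\pm$ lying on $C^\circ$. Let $\Delta^\pm$ be a regular neighborhood of the union of this tree and $\partial\Sigma^\pm$. It is a disk with holes, and it meets each $C^\circ$ in a connected set. Attach two bands to $\Delta^+$ inside $T_1^\circ$, along loops crossing once and representing $e_1$ and $e_2$. Likewise attach two bands to $\Delta^-$ inside $T_3^\circ$, representing $5e_1'+e_2'$ and $-e_1'$. These two bases are equally oriented. Hence there is an orientation-preserving diffeomorphism which takes $\Delta^+$ to $\Delta^-$, matches the holes as prescribed, and takes the directed bands to the directed bands in order. The complementary surfaces have one boundary circle each and the same genus, so it extends to a diffeomorphism $\varphi:\Sigma^+\to\Sigma^-$.

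Let $Z_{m,n}$ be the resulting symplectic manifold.

\begin{theorem}\label{sc}
The complement of $L$ in $Z_{m,n}$ is simply connected, and $Z_{m,n}$ is homeomorphic to $m\CP\sharp n\CPb$.
\end{theorem}

\begin{proof}
Put $\pi=\pi_1(Z_{m,n}\setminus L)$, and delete from $M$ and $P$ the tori which map to $L$. A fishtail which is not in $D_Y$ meets $D$ only once, transversally, at a point of $S$. So $\mu_S$ is trivial in $\pi$. Every meridian $\mu_C$ is a fiber of the connected bundle $P$, so all of them are trivial. Thus the ordinary corner tori, pushed into $M$, have trivial image in $\pi$. The same holds for the special corner torus, since in the plane model it is parallel to an ordinary one.

The meridians of the contracted curves lie on the special corner torus, and $Y$ is simply connected. We conclude that $\pi_1(Y\setminus D_Y)\to\pi$ is trivial, and that $\pi_1(H\setminus D_H)\to\pi$ factors through $\Gamma$.

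Let $Q$ be the part of $P$ over $\Delta^+\cong\Delta^-$, regarded as an abstract space mapping to $Z_{m,n}\setminus L$. Its fundamental group is generated by the fiber and by loops parallel to corner tori, so it has trivial image in $\pi$. We may therefore use $Q$ as a base point. Let $Q_C$ be the connected part of $Q$ over $C^\circ$. For components $C,A$ of $D$ in the same component of $X$, let $\Pi(C,A)\subset\pi$ be the set of elements represented by paths in $M$ from $Q_C$ to $Q_A$. Then
\[ \Pi(C,A)\,\Pi(A,B)=\Pi(C,B), \]
and $\Pi(C,A)$ is a left coset of the subgroup $\Pi(A,A)$. This subgroup is trivial if $A\subset D_Y$, and it is a quotient of $\Gamma$ if $A\subset D_H$.

These sets generate $\pi$. Indeed, any loop is a product of paths in $M$ with ends on $P$. Join each end to $Q$ by a path in $P$. Seen from either side of $P$, such a path breaks into paths in $M$ at the corner tori of the pairs. Each of these tori is also a boundary torus of $P$, so the break points may be regarded as points of $Q$.

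Write $C\sim A$ if $1\in\Pi(C,A)$. This is an equivalence relation. For each pair in the table we have
\begin{equation}\label{meet}
 \Pi(C,A)\cap\Pi(C',A')\neq\emptyset.
\end{equation}
To see this, take a point of the corner torus lying over the place where the tree crosses the gluing circle. It gives one point of $Q$ which belongs to $Q_C$ and $Q_{C'}$, and another, on $\partial P$, which belongs to $Q_A$ and $Q_{A'}$. The constant path represents an element of both sets.

Since $\Pi(F_3,F_3)=\{1\}$, the pair (i) gives $E_1\sim T_3$. Hence $\Pi(E_1,T_3)=\Pi(E_1,E_1)$. By (ii) this subgroup meets its coset $\Pi(T_1,E_1)$, so $T_1\sim E_1$. Thus some path in $H\setminus D_H$ from $Q_{T_1}$ to $Q_{T_3}$ represents $1$, and we use it to base the loops of both tori in $\Gamma$. The identification of the two bands now gives two elements of the kernel of $\Gamma\to\pi$. By \eqref{bases} their homology classes are
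\[ 3a-(5a+3b)=-2a-3b\qquad\text{and}\qquad b+a, \]
which generate $H_1(H;\Z)$. The image of $\Gamma$ is therefore both solvable and perfect, so it is trivial.

Every $\Pi(C,A)$ is now a single element, and \eqref{meet} says that $C\sim A$ if and only if $C'\sim A'$. From (iii) we get $E_2\sim T_1\sim T_3$. Then (iv) and (v) give $F_j\sim S$ for $j=1,2,3$. From (vi) we get $E_0\sim T_1\sim T_3$. Finally (vii) and (viii) give $G_j\sim S$ for all $j$. Hence all the sets $\Pi(C,A)$ equal $\{1\}$, and $\pi$ is trivial.

It follows that $Z_{m,n}$ is simply connected. By \eqref{numbers} it has Euler characteristic $m+n+2$ and signature $m-n$. The signature is odd, so the intersection form is odd, and Freedman's theorem (\cite{fr}) gives the homeomorphism.
\end{proof}

Because its complement is simply connected, $L$ represents a primitive homology class. A small perturbation of the symplectic form then makes $L$ symplectic (\cite[Lemma 1.6]{g}).

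We use the knot surgery theorem of R.~Fintushel and R.~Stern (\cite{fs1}, \cite[Lecture 3]{fs2}) in the following form. Let $Z$ be closed and simply connected with $b_2^+>1$, and let $L\subset Z$ be a torus of square zero with simply connected complement. Then for every knot $K$, the manifold $Z_K$ obtained by knot surgery along $L$ is homeomorphic to $Z$, and
\[ SW_{Z_K}=SW_Z\cdot\Delta_K(e^{2L}), \]
where $\Delta_K$ is the symmetrized Alexander polynomial. If $Z$ and $L$ are symplectic and $K$ is fibered, then $Z_K$ is symplectic.

Let $Z_{m,n}(j)$ be obtained from $Z_{m,n}$ in this way, using the $(2,2j+1)$ torus knot.

\begin{theorem}\label{sw}
The symplectic manifold $Z_{m,n}(j)$ has two Seiberg--Witten basic classes which differ by $r[L]$ for some integer $r\geq4j$.
\end{theorem}

\begin{proof}
By Taubes's theorem (\cite{t}), $Z_{m,n}$ has a basic class. Consider the terms of $SW_{Z_{m,n}}$ lying in its coset modulo $\Z[L]$. Up to a unit they form a nonzero Laurent polynomial in $e^{L}$. Knot surgery multiplies this by a Laurent polynomial with extreme terms $e^{\pm2jL}$, and the extreme terms of the product give the two classes.
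\end{proof}

\begin{corollary}\label{cor}
The manifolds $Z_{m,n}(j)$, $j\geq1$, represent infinitely many diffeomorphism types. This remains true after any fixed number of blow-ups.
\end{corollary}

\begin{proof}
The largest divisibility of a nonzero difference of basic classes is a finite diffeomorphism invariant. It is at least $4j$ by Theorem~\ref{sw}. By the blow-up formula, the same bound holds after blowing up.
\end{proof}

\section{Further Examples}\label{sec3}

We now treat $m\equiv1\pmod4$ by adding two exceptional curves to $D$. Let $m\geq13$, let $n<m$ be even with $8n\geq5m+5$, and assume that $(m,n)\neq(13,12)$. Take $\nu=5$ in \eqref{param}. Since $8n-5m\equiv3\pmod4$, we have $8n\geq5m+7$, so $k\leq2d-2$. Also $n\geq10$, so $N\geq5$. Finally $k\geq(m-5)/4\geq3$ if $m\geq17$, and $k=6$ for $(m,n)=(13,10)$. Hence \eqref{range} holds.

Keep the pairs (i)--(viii) and add four more:
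\[
\begin{array}{c|ll}
 & (C,A) & (C',A') \\ \hline
\mathrm{(ix)} & (F_2,F_2) & (E_3,T_3)\\
\mathrm{(x)} & (E_3,T_1) & (E_4,T_3)\\
\mathrm{(xi)} & (T_1,E_4) & (E_4,T_3)\\
\mathrm{(xii)} & (G_2,G_2) & (T_3,E_3)
\end{array}
\]
The four remaining nodes are listed as
\[ (G_1,G_1),\quad(F_1,F_1),\quad(T_3,E_3),\quad(T_3,E_4). \]
The pairs (i)--(x) join the components of each sign along a tree, so Theorem~\ref{glue} applies again. Define $\Delta^\pm$ and the bands as before, using only the gluing circles of (i)--(x). The complementary surfaces are now one-holed tori, and we extend $\varphi$ over them in any way. Call the resulting symplectic manifold $Z_{m,n}$.

\begin{theorem}\label{more}
Theorem~\ref{sc}, Theorem~\ref{sw} and Corollary~\ref{cor} hold for these manifolds as well.
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{sc}, the sets $\Pi(C,A)$ generate $\pi$, and \eqref{meet} holds for the pairs (i)--(x). The pairs (i)--(viii) again show that $\Gamma$ has trivial image, that all components of $D_Y$ are equivalent, and that $T_1,T_3,E_0,E_1,E_2$ are equivalent. Now (ix) gives $E_3\sim T_3$, and then (x) gives $E_4\sim T_3$. So $\pi$ is trivial. The remaining arguments are unchanged.
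\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $n$ is even and $n<m$. The only such pairs with $m\leq9$ and $8n\geq5m+5$ are the three excluded ones, so $m\geq11$. By Theorem~\ref{sc}, Corollary~\ref{cor} and Theorem~\ref{more}, the manifolds $Z_{m,n}(j)$ give infinitely many symplectic smooth structures on $m\CP\sharp n\CPb$. For $(m,n)=(13,12)$ we use $Z_{13,10}(j)\sharp2\CPb$ instead.

The other cases are known. For $n=m$ see \cite[Theorem 1 and Corollary 1]{b}. For every odd $p$, \cite{ap} gives infinitely many smooth structures on $p\CP\sharp(p+1)\CPb$ which are distinguished by their Seiberg--Witten invariants, and hence remain distinct after blow-ups. Taking $p=m$ covers $n>m$. Taking $p=n$ and reversing the orientation covers odd $n<m$.
\end{proof}

\noindent{\em Remark.} One would like to replace the inequality in Theorem~\ref{main} by $2n\geq m+1$, which is the strict Bogomolov--Miyaoka--Yau inequality $c_1^2<9\chi_h$. We have not been able to do so. In particular, for $m=3$ the theorem gives only the known range $n\geq3$, and it does not decide whether $3\CP\sharp2\CPb$ has infinitely many smooth structures. The slope $5/8$ is forced in our construction by \eqref{balance} and the inequality $k\leq 2d-2$.

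\end{document}
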